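# Noisy Neyman–Scott processes: asymptotic normality under second moments and efficient estimation of an unknown lag

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shiotani and Yoshida proved asymptotic normality of a quasi-maximum likelihood estimator (QMLE) for noisy bivariate Neyman–Scott processes whose cross-correlation may have a pole at a known location. We strengthen their theorem in two ways. First, it holds under second moments of the cluster sizes and without a tail rate for the kernels. For the kernel parameters, one of the two noises may have arbitrarily long memory. Second, the location $\Delta$ of a pole $|u-\Delta|^{\alpha-1}$ may be unknown. Without knowing $\alpha$, the kernels or the noise, we estimate $\Delta$ at the exact rate $T^{-1/\alpha}$, find the limit law, and obtain asymptotically exact confidence intervals. The estimator attains the local asymptotic minimax constant. In the gamma model, estimating $\Delta$ does not change the limit law of the QMLE.

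## 1. Introduction

### The model

Parents form a Poisson process of rate $\lambda>0$ on $\mathbb R$. A parent at $c$ has $M_i$ children of type $i=1,2$. A child of type 1 is placed at $c+d$ and a child of type 2 at $c+\Delta+d$, where the delay $d$ of a type $i$ child has density $f_i$ on $(0,\infty)$. All these variables are independent. We call $\Delta$ the *lag*.

Let $S_i$ be the process of children of type $i$, and let $N_i=S_i+B_i$. The noises $B_1,B_2$ are stationary point processes with finite intensities, independent of each other and of the clusters. Our standing assumption is:

**(A)** $\sigma_i=EM_i>0$, $EM_i^2<\infty$, and the pair $(B_1,B_2)$ is ergodic.

Let $\lambda_i$ be the intensity of $N_i$, and put
$$b=\lambda\sigma_1\sigma_2,\qquad p(u)=\int f_1(s)f_2(s+u)\,ds,\qquad W=[0,T].$$
The measure of differences and its mean are
$$\mu_T=\sum_{x\in N_1\cap W}\ \sum_{y\in N_2}\delta_{y-x},\qquad E\mu_T(du)=T\{\lambda_1\lambda_2+bp(u-\Delta)\}\,du. \tag{1}$$
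So the cross-correlation function is $1+ap(u-\Delta)$, with $a=b/(\lambda_1\lambda_2)$. We observe $(N_1,N_2)$ on $[-L,T+L]$, where the fixed margin $L$ is large enough for the differences used below to be observed.

### Previous results

Shiotani and Yoshida [SY, Theorems 5.2, 6.1, 6.2] take $\Delta=0$ and prove that the QMLE is weakly consistent and asymptotically normal. They assume at least three moments of $M_i$ and a polynomial tail rate for $f_i$. Both noises must be mixing, with at least three moments and locally bounded factorial cumulant densities.

For an unknown lag, the best result I know is that of Shiotani, Hayashi and Koike [SHK]. They consider stationary bivariate processes with all moments and with mixing faster than every polynomial. For a pole $|u-\Delta|^{\alpha-1}$, their adaptive kernel estimator has error $O_p(T^{-\gamma})$ for every $\gamma<1/\alpha$. They show that $T^{-1/\alpha}$ is a minimax lower bound over their class. Their upper bound does not reach this rate, and they give no limit law.

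When the shape is known and the observations are i.i.d. or Poisson, efficient estimation of the location of a pole is classical. See Ibragimov and Khasminskii [IK, Chapter VI] and Dachian [D]. Our limit experiment is theirs. Here, however, the shape is unknown and the differences are dependent.

### What is new

* Theorem 1 proves the theorem of [SY] for this model under weaker hypotheses.
* Theorem 2 gives the exact rate, the limit law, confidence intervals and the sharp minimax constant for $\Delta$. The kernels are nonparametric, and the noise needs only (A).
* Theorem 3 extends the gamma-kernel theorem of [SY] to an unknown lag, with the same asymptotic covariance.

Theorems 2 and 3 concern the pole regime $\alpha<1$. All six gamma fits in [SY] lie in this regime, with $\alpha$ between $0.55$ and $0.64$. The class in [SHK] also contains bounded peaks and other dependence structures, which we do not treat.

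## 2. Results

### 2.1 Known lag

Let $\Delta=0$ and fix $r>0$. Let the kernels depend on a parameter $\tau$, and write $\theta=(a,\tau)$ and $g(u;\theta)=1+ap(u;\tau)$. The true value $\theta^*=(a^*,\tau^*)$ lies in a bounded, open, convex set $\Theta\subset\{a>0\}$. With $\hat\lambda_i=N_i(W)/T$, the QMLE $\hat\theta$ of [SY] maximizes
$$H_T(\theta)=\int_{[-r,r]}\log g(u;\theta)\,\mu_T(du)-T\hat\lambda_1\hat\lambda_2\int_{-r}^r g(u;\theta)\,du$$
over $\overline\Theta$. Put $g_*=g(\cdot;\theta^*)$ and $\varphi_*=1_{[-r,r]}\,\partial_\theta\log g(\cdot;\theta^*)$.

**(R)** The following hold on $[-r,r]$.

1. For a.e. $u$, $g(u;\cdot)\in C(\overline\Theta)\cap C^2(\Theta)$. For $k\le2$, the functions $\sup_\theta|\partial_\theta^kg|$ and $g_*\sup_\theta|\partial^k_\theta\log g|$ are integrable.
2. $\varphi_*\in L^q$ for all $q<\infty$, and $\int|\varphi_*|^2p<\infty$.
3. $g(\cdot;\theta)=g_*$ a.e. only if $\theta=\theta^*$, and $\Gamma=\lambda_1\lambda_2\int\varphi_*\varphi_*^\top g_*$ is positive definite.

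The kernel assumptions of [SY] imply items 1 and 2 [SY, Lemmas 10.11, 10.12]. Item 3 consists of their conditions [ID] and [ID2]. All of (R) holds for gamma kernels $f_i(s)\propto s^{\alpha_i-1}e^{-l_is}$ when $\Theta$ is a box with closure in $(0,\infty)^5$, and likewise for exponential kernels [SY, Section 10.3].

Let $C_j=(j-\frac12,j+\frac12]$ and let $C_j^+$ be its $r$-neighbourhood. For a stationary point process $X$, let $\mathfrak a_X(m)$ be the supremum of the strong mixing coefficients between the restrictions of $X$ to $\bigcup_{j\in J}C_j^+$ and $\bigcup_{j\in J'}C_j^+$. The supremum is over $\#J\le2$ and $\operatorname{dist}(J,J')\ge m$. The moment and mixing condition used in [SY] is:

**(M)** For some $q>2$, $EX([0,1])^q<\infty$ and $\sum_m\mathfrak a_X(m)^{1-2/q}<\infty$.

**Theorem 1.** *Assume (A) and (R).*

*(a) $\hat\theta\to\theta^*$ almost surely.*

*(b) Suppose one noise satisfies (M) and the other has finite second moments. Put $\theta_T=(b/(\hat\lambda_1\hat\lambda_2),\tau^*)$. Then $\sqrt T(\hat\theta-\theta_T)$ converges to a centred normal law. In particular, so does $\sqrt T(\hat\tau-\tau^*)$.*

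*(c) Suppose in addition that the centred count of the other noise on $W$, divided by $\sqrt T$, has a centred normal limit. This holds, for example, under (M). Then $\sqrt T(\hat\theta-\theta^*)$ converges to a centred normal law.*

*If both noises satisfy (M), ergodicity can be omitted from (A).*

By the last sentence, Theorem 1 contains the three theorems of [SY] cited above. As there, normal laws may be degenerate.

### 2.2 Unknown lag

Let $\Delta\in(-D,D)$ with $D$ known. We assume:

**(P)** Each $f_i$ is strictly decreasing on $(0,\infty)$, and $f_i(s)=c_is^{\alpha_i-1}(1+O(s^\kappa))$ as $s\downarrow0$. Here $c_i,\alpha_i,\kappa>0$ and $\alpha:=\alpha_1+\alpha_2<1$.

Gamma kernels with $\alpha_1+\alpha_2<1$ satisfy (P). With $\mathrm B$ the beta function, set
$$\varepsilon=T^{-1/\alpha},\qquad c_+=bc_1c_2\mathrm B(\alpha_1,1-\alpha),\qquad c_-=bc_1c_2\mathrm B(\alpha_2,1-\alpha).$$
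Let $\psi(v)=c_\pm|v|^{\alpha-1}$ for $\pm v>0$, and let $V$ be a Poisson process with intensity $\psi$. Define
$$Z(t)=\prod_{v\in V}\frac{\psi(v-t)}{\psi(v)},\qquad \pi=\frac{Z}{\int Z},\qquad \xi=\int t\,\pi(t)\,dt.$$
Lemma 3 shows that these are well defined and that $E\xi^2<\infty$. We use the same symbol for a density and its measure.

The estimator has three steps. It uses only $D$ and the data.

**Step 1 (pilot).** Start with $J_0=[-D,D)$. Split $J_n$ into six equal half-open cells and take the leftmost cell of largest $\mu_T$-mass. Let $J_{n+1}$ be this cell together with the two adjacent intervals of the same length. Let $\hat\Delta_0$ be the midpoint of $J_{n_T}$, where $n_T=\lceil\log^2T\rceil$. Recursive histogram refinement was used for bounded modes by Arias-Castro, Qiao and Zheng [AQZ].

**Step 2 (shape of the pole).** Let $n_+(x)=\mu_T((\hat\Delta_0,\hat\Delta_0+x])$ and $n_-(x)=\mu_T([\hat\Delta_0-x,\hat\Delta_0))$. Put
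$$\hat\gamma=\Big(\log_2\frac{n_+(2/T)}{n_+(1/T)},\ \log\frac{n_+(1/T)}{n_-(1/T)}\Big).$$
For $\gamma=(\gamma_1,\gamma_2)$, write $\chi_\gamma(v)=|v|^{\gamma_1-1}\exp(\gamma_21_{v>0})$. Thus $\psi\propto\chi_{\gamma^*}$ for $\gamma^*=(\alpha,\log(c_+/c_-))$.

**Step 3 (quasi-posterior).** Let $w$ be the distance from $\hat\Delta_0$ to the $\lceil\log T\rceil$-th nearest point of $\mu_T$. Define the probability density
$$\hat\pi(d)\propto 1_{|d-\hat\Delta_0|\le w}\prod_{u\in\mu_T,\ |u-\hat\Delta_0|\le1/T}\chi_{\hat\gamma}(u-d),$$
and let $\hat\Delta$ be its mean. On the event that a step is undefined, use any default. This event has probability tending to zero.

**Theorem 2.** *Assume (A) and (P). Statements (a) and (b) hold uniformly in $\Delta\in(-D,D)$.*

*(a) There is $C$ such that $\limsup_T P(|\hat\Delta_0-\Delta|>K\varepsilon)\le CK^{-\alpha}$ for every $K>0$.*

*(b) $T^{1/\alpha}(\hat\Delta-\Delta)\Rightarrow\xi$, and $\hat\pi((-\infty,\Delta])\Rightarrow\mathrm{Unif}[0,1]$. Hence the interval between the $\beta/2$ and $1-\beta/2$ quantiles of $\hat\pi$ has asymptotic coverage $1-\beta$.*

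*(c) Fix $\Delta_0\in(-D,D)$. Let $\tilde\Delta$ be any estimator based on the full data, even one that knows every ingredient of the model except $\Delta$. Then*
$$\lim_{A\to\infty}\lim_{K\to\infty}\liminf_{T\to\infty}\ \sup_{|\Delta-\Delta_0|\le K\varepsilon}E_\Delta\big[A\wedge T^{2/\alpha}(\tilde\Delta-\Delta)^2\big]\ \ge\ E\xi^2 ,$$
*with equality for $\hat\Delta$.*

The law of $\xi$ does not depend on the noise.

Finally, let $H_T^d$ be $H_T$ computed after shifting $N_2$ by $-d$. Let $\check\theta$ maximize $H_T^{\hat\Delta_0}$, and let $\hat\theta$ maximize $H_T^\Delta$. So $\hat\theta$ is the estimator of Theorem 1, which knows the lag.

**Theorem 3.** *In the gamma model, assume (A) and $\alpha_1^*+\alpha_2^*<1$. Then*
$$\check\theta-\hat\theta=O_p(T^{-1}\log^2T).$$
*Under the hypotheses of Theorem 1(b) or 1(c), $\check\theta$ therefore has the same normal limit as $\hat\theta$. This convergence holds jointly with $T^{1/\alpha}(\hat\Delta-\Delta)\Rightarrow\xi$, and the two limits are independent.*

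### 2.3 Standard tools

Constants $c,C>0$ may change from line to line. We use the following facts.

**(T1)** (Davydov's inequality.) If $X,Y$ have strong mixing coefficient $\mathfrak a$ and $q>2$, then $|\operatorname{Cov}(X,Y)|\le 8\mathfrak a^{1-2/q}\|X\|_q\|Y\|_q$.

**(T2)** (Bolthausen [B]; nonstationary form in Guyon [G, Theorem 3.3.1].) Let $(X_j)$ be centred and bounded in $L^q$, with $q>2$. Suppose the mixing coefficients between two indices and any index set at distance at least $m$ satisfy $\sum\mathfrak a(m)^{1-2/q}<\infty$. If $n^{-1}\operatorname{Var}\sum_1^nX_j\to v$, then $n^{-1/2}\sum_1^nX_j\Rightarrow N(0,v)$.

**(T3)** [LP, Chapter 12]. Let $\Pi$ be Poisson with intensity $\Lambda$, and let $k\in L^1\cap L^2(\Lambda^2)$. The double integral $I_2(k)$ against $\Pi-\Lambda$, with the diagonal removed, is centred and satisfies $EI_2(k)^2\le2\int k^2d\Lambda^2$.

**(T4)** Poisson laws with intensities $\rho,\rho'$ are at total variation distance at most $\int|\rho-\rho'|$. If this integral is finite and $\rho,\rho'>0$, their likelihood ratio is $e^{-\int(\rho'-\rho)}\prod_v\rho'(v)/\rho(v)$.

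From now on $\Pi$ is the Poisson process of clusters and $\Lambda$ is its intensity. A cluster consists of a parent position and a *shape*, meaning the numbers of children and their delays. Since $\Pi$ is mixing and independent of the noise, (A) makes $(\Pi,B_1,B_2)$ ergodic. Hence, almost surely,
$$\hat\lambda_i\to\lambda_i,\qquad T^{-1}\mu_T(\varphi)\to\int\varphi(u)\{\lambda_1\lambda_2+bp(u-\Delta)\}\,du, \tag{2}$$
whenever the integral converges absolutely.

## 3. Proof of Theorem 1

By (2), continuity, the envelopes in (R) and finite bracketing,
$$T^{-1}H_T(\theta)\to\lambda_1\lambda_2\int_{-r}^r\{g_*\log g(\cdot;\theta)-g(\cdot;\theta)\}$$
almost surely, uniformly on $\overline\Theta$. The limit is continuous. Its unique maximizer is $\theta^*$, by identifiability and $\log x<x-1$ for $x\neq1$. This proves (a). The same argument shows that
$$-T^{-1}\partial^2_\theta H_T\text{ converges uniformly near }\theta^*\text{ to a continuous limit equal to }\Gamma\text{ at }\theta^*. \tag{3}$$

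For $\varphi$ supported in $[-r,r]$, define
$$G_T(\varphi)=\mu_T(\varphi)-T\hat\lambda_1\hat\lambda_2\int\varphi-Tb\int\varphi p,\qquad \|\varphi\|_*=\|\varphi\|_{L^q}+\Big(\int\varphi^2p\Big)^{1/2},$$
with $q$ as in (M). Requiring $y\in W$ instead of $x\in W$ in (1) changes $G_T(\varphi)$ by at most $C\|\varphi\|_*$ in $L^1$. The two types are thus interchangeable, and we may assume that $B_1$ satisfies (M). A tilde denotes a random measure minus its mean.

**Lemma 1.** *Under the hypotheses of (b), let $\|\varphi\|_*<\infty$. Then $E|G_T(\varphi)|\le C\sqrt T\|\varphi\|_*$ for $T\ge1$, and $T^{-1/2}G_T(\varphi)$ has a centred normal limit. Under the hypotheses of (c), so does $T^{-1/2}(G_T(\varphi),\tilde N_1(W),\tilde N_2(W))$.*

*Proof.* **Linear statistics.** If $F$ is supported in a unit interval, Hölder's inequality gives
$$B_1(|F|)^q\le\int|F(x)|^q\,B_1([x-1,x+1])^{q-1}B_1(dx).$$
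The right side integrates $|F|^q$ against a stationary random measure of finite intensity. So $\|B_1(|F|)\|_q\le C\|F\|_{L^q}$. Also, $\operatorname{Var}S_i(F)\le\lambda EM_i^2\int F^2$ by Cauchy–Schwarz within a cluster. With (T1), for any $F$ of bounded support,
$$\operatorname{Var}B_1(F)+\operatorname{Var}S_1(F)\le C\sum_j\|F\|^2_{L^q(C_j)}. \tag{4}$$

**Cancellation of the linear terms.** For a signed measure $Y$, put $\Phi_Y(x)=\int\varphi(y-x)Y(dy)$. Let $Q_T=\tilde N_1(1_W\Phi_{\tilde N_2})-Tb\int\varphi p$. Substituting $N_i=\lambda_i\,dx+\tilde N_i$ gives
$$G_T(\varphi)=Q_T-\frac{\tilde N_1(W)\tilde N_2(W)}T\int\varphi+\lambda_1\int\Big(\int_W\varphi(y-x)dx-1_W(y)\int\varphi\Big)\tilde N_2(dy).$$
The last integrand is bounded by $\|\varphi\|_{L^1}$ and vanishes unless $y$ is within $r$ of $0$ or $T$. Moreover, $E\tilde N_1(W)^2=O(T)$ by (4), and $E\tilde N_2(W)^2=o(T^2)$ by the mean ergodic theorem. Therefore
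$$E|G_T(\varphi)-Q_T|\le\|\varphi\|_{L^1}\,o(\sqrt T). \tag{5}$$

**Second moments.** Write $Q_T=Q^1+Q^2+Q^3$, where
$$Q^1=\tilde B_1(1_W\Phi_{\tilde N_2}),\qquad Q^2=\tilde S_1(1_W\Phi_{\tilde B_2}),\qquad Q^3=\tilde S_1(1_W\Phi_{\tilde S_2})-Tb\int\varphi p.$$
Minkowski's inequality gives $\|\Phi_Y\|_{L^q(C_j)}\le\|\varphi\|_{L^q}|Y|(C_j^+)$. Conditioning on the weight $\Phi$ and using (4), we get $E(Q^1)^2+E(Q^2)^2\le CT\|\varphi\|_*^2$.

For clusters $\omega,\omega'$, let $k(\omega,\omega')$ be the sum of $\varphi(y-x)$ over type 1 points $x\in W$ of $\omega$ and type 2 points $y$ of $\omega'$. Then
$$Q^3=\int k(\omega,\omega)(\Pi-\Lambda)(d\omega)+I_2(k).$$
Cauchy–Schwarz and integration over the parent positions give
$$\int k(\omega,\omega)^2d\Lambda\le\lambda T\,EM_1^2\,EM_2^2\int\varphi^2p,\qquad\int k^2d\Lambda^2\le\lambda^2T\,EM_1^2\,EM_2^2\int\varphi^2.$$
By (T3), $EQ_T^2\le CT\|\varphi\|_*^2$. With (5), this proves the moment bound.

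Now delete all clusters with shape in a set $\mathcal E$, and recentre. Call the resulting statistic $Q_T^{\mathcal E}$. The same bounds apply to $Q_T-Q_T^{\mathcal E}$, with a factor $1_{\mathcal E}$ inside one of the finite expectations over shapes. Hence
$$\sup_{T\ge1}T^{-1}E(Q_T-Q^{\mathcal E}_T)^2\to0\quad\text{as }P(\mathcal E)\to0. \tag{6}$$
The same holds for the centred counts.

**Truncation.** Centred normal laws form a weakly closed family. So it suffices to prove normality for arbitrarily good $L^2$ approximations of $Q_T/\sqrt T$, uniform in $T$.

By the moment bound, we may take $\varphi$ bounded. By (6), we may take cluster sizes and delays bounded. By (4) and dominated convergence, we may truncate the weights $\Phi$ in $Q^1$ and $Q^2$ at a fixed level.

**Normality of $Q^1$.** Condition on $(\Pi,B_2)$. We show that $T^{-1}\operatorname{Var}B_1(1_W\Phi)$ has an almost surely constant limit.

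Expand the variance over pairs of cells $C_j+s$ and $C_l+s$. By (T1), the terms with $|j-l|>m$ contribute at most $\eta_mT$, where $\eta_m\to0$ is deterministic. The average of the other terms over $s\in[0,1]$ is
$$\int w_m(u)\Big(\int(1_W\Phi)(x)\,(1_W\Phi)(x+u)\,dx\Big)\mathcal C(du).$$
Here $\mathcal C$ is the locally finite reduced covariance measure of $B_1$, and $w_m$ is bounded with compact support. By the ergodic theorem, Fubini's theorem and bounded convergence, this expression divided by $T$ tends almost surely to $\int w_m(u)E[\Phi(0)\Phi(u)]\,\mathcal C(du)$. Letting $m\to\infty$ gives a constant limit $v_1$. By (T2), for every real $t$,
$$E[e^{itQ^1/\sqrt T}\mid\Pi,B_2]\to e^{-t^2v_1/2}\quad\text{a.s.}$$

**Normality of $Q^2+Q^3$.** Condition on $B_2$. The contributions of the cells $C_j$ have finite-range dependence and bounded fourth moments. Each part of the conditional variance, divided by $T$, has a constant limit:

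* For $\operatorname{Var}Q^2$, use the preceding argument with $S_1$ in place of $B_1$.
* For $\operatorname{Var}Q^3$, use stationarity and finite range.
* By stationarity and finite range, the covariance equals $c'\int_W\Phi+O(1)$ for some $c'\in\mathbb R$. Apply the ergodic theorem.

So (T2) gives $E[e^{it(Q^2+Q^3)/\sqrt T}\mid B_2]\to e^{-t^2v_2/2}$ for a constant $v_2$. Successive conditioning yields the limit $N(0,v_1+v_2)$.

For the joint statement, add $t_1\tilde N_1(W)+t_2\tilde N_2(W)$ to $Q_T$. The first term adds $t_1$ to the weights in $Q^1$ and $Q^2$. The term $t_2\tilde S_2(W)$ is absorbed into $Q^3$. The remaining term $t_2\tilde B_2(W)$ is $B_2$-measurable and asymptotically normal by hypothesis. The same conditioning applies. ∎

To finish the proof, let
$$\varphi_a=1_{[-r,r]}\,\partial_\theta\log g(\cdot;a,\tau^*)=1_{[-r,r]}\frac{(p,\ a\partial_\tau p)}{1+ap},\qquad a_T=\frac b{\hat\lambda_1\hat\lambda_2}.$$
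Then $a_T\to a^*$, and we have the exact identity $\partial_\theta H_T(\theta_T)=G_T(\varphi_{a_T})$. For $a$ near $a^*$ we have $|\partial_a\varphi_a|\le C|\varphi_*|$. So Lemma 1 gives, for small $\eta$,
$$E\sup_{|a-a^*|\le\eta}|G_T(\varphi_a)-G_T(\varphi_*)|\le\int_{a^*-\eta}^{a^*+\eta}E|G_T(\partial_a\varphi_a)|\,da\le C\eta\sqrt T.$$
Expanding the score equation around $\theta_T$ and using (3), we obtain
$$\sqrt T(\hat\theta-\theta_T)=\Gamma^{-1}T^{-1/2}G_T(\varphi_*)+o_p(1). \tag{7}$$
Lemma 1 and the Cramér–Wold device give (b). Its joint statement and the delta method for $a_T$ give (c).

Finally, suppose both noises satisfy (M). Ergodicity was used only to identify limits of time averages of statistics that see each noise through at most two sets $C_j^+$. Such a statistic is an $L^1$ limit of sums of bounded products $F_0(\Pi)F_1(B_1)F_2(B_2)$ of the same kind. The autocovariance of each product tends to zero, by independence, mixing of $\Pi$, and (M). So the limit in the ergodic theorem is again the mean. ∎

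## 4. Leading pairs

Assume (P) from now on, and decrease $\kappa$ so that $\kappa<\min(\alpha_1,\alpha_2,1-\alpha)$. The main observation is that the pole is produced by just one pair in each cluster.

Describe a cluster having both types by $(z,u,\zeta)$. Here $z$ is its first type 1 point and $z+u$ is its first type 2 point. These form the *leading pair*. The mark $\zeta$ records the sizes $m_1,m_2\ge1$ and the positive offsets $(x_j)_{j<m_1}$, $(y_k)_{k<m_2}$ of the other children from the first child of their type, in the order of their labels.

These triples form a Poisson process with intensity $h(u-\Delta,\zeta)\,dz\,du\,d\zeta$, where
$$h(u,\zeta)=\lambda P(M_1=m_1,M_2=m_2)\,m_1m_2\int f_1(s)f_2(s+u)\prod_jf_1(s+x_j)\prod_kf_2(s+u+y_k)\,ds.$$
Put $h(u)=\int h(u,\zeta)d\zeta$, and define the probability density
$$\nu(\zeta)=\frac{P(M_1=m_1,M_2=m_2)\,m_1m_2}{\sigma_1\sigma_2}\prod_jf_1(x_j)\prod_kf_2(y_k).$$
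By (A), $\int(m_1+m_2)\,\nu(\zeta)d\zeta<\infty$.

**Lemma 2.**

*(a) On each half-line, $p$ is strictly decreasing in $|u|$ and $h(\cdot,\zeta)$ is nonincreasing in $|u|$.*

*(b) $h(u,\zeta)\le bp(u)\nu(\zeta)$.*

*(c) For $u$ in a bounded set, $|bp(u)-\psi(u)|+\int|h(u,\zeta)-\psi(u)\nu(\zeta)|\,d\zeta\le C|u|^{\alpha-1+\kappa}$.*

*Proof.* Parts (a) and (b) follow from monotonicity of the $f_i$. For $u<0$, first substitute $s'=s+u$.

For (c), by symmetry it suffices to treat $0<u\le1$. We have
$$\psi(u)=bc_1c_2\int_0^\infty s^{\alpha_1-1}(s+u)^{\alpha_2-1}ds.$$
The range $s>1$ contributes $O(1)$ to each of $\psi(u)$, $bp(u)$ and $h(u)$. By (P), the range $s\le1$ contributes to $|bp-\psi|$ at most
$$C\int_0^\infty s^{\alpha_1-1}(s+u)^{\alpha_2-1+\kappa}ds=C'u^{\alpha-1+\kappa}. \tag{8}$$

Let $F_i$ be the distribution function of $f_i$, and put $e_i(s)=E[M_i(1-F_i(s))^{M_i-1}]$. Then
$$h(u)=\lambda\int f_1(s)f_2(s+u)\,e_1(s)\,e_2(s+u)\,ds.$$
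Since $0\le\sigma_i-e_i(s)\le EM_i^2\,F_i(s)\le Cs^\kappa$, the range $s\le1$ contributes at most (8) to $bp(u)-h(u)$ as well. Finally, (b) gives $\int|h(u,\zeta)-bp(u)\nu(\zeta)|d\zeta=bp(u)-h(u)$. ∎

Write $\mu_T=\mu_T^0+\mu_T^1$, where $\mu^0_T$ counts the leading pairs with $z\in W$. By (1) and Lemma 2, on bounded sets,
$$\begin{gathered}\mu_T^0\text{ is Poisson with intensity }T\{\psi(u-\Delta)+O(|u-\Delta|^{\alpha-1+\kappa})\},\\ \mu^1_T\ge0,\qquad E\mu_T^1(du)\le CT|u-\Delta|^{\alpha-1+\kappa}du.\end{gathered}\tag{9}$$
All pairs involving noise belong to $\mu_T^1$, and we will need only its mean. The law of $\mu_T(\Delta+\cdot)$ does not depend on $\Delta$, so the estimates below are uniform in $\Delta$.

## 5. Proof of Theorem 2(a)

The cells at level $n$ have length $\ell_n=2^{-n}D/3$ and endpoints in $\ell_n\mathbb Z$. Let $I_0$ be the grid cell containing $\Delta$, and let $I_j=I_0+j\ell_n$. Define
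$$\mathcal G_n=\{\mu_T(I_{\pm j})<\mu_T(I_{\pm1})\text{ for }2\le j\le5\text{ and both signs}\}.$$
If $\Delta\in J_n$ and $\mathcal G_n$ occurs, the selected cell is $I_{-1}$, $I_0$ or $I_1$. Hence $\Delta\in J_{n+1}$.

For fixed $n$, we have $P(\mathcal G_n)\to1$ uniformly in $\Delta$. Indeed, (2) holds uniformly over subintervals of a bounded set, because the limit has no atoms. By Lemma 2(a), the limiting gaps are positive. They are also continuous in the position of $\Delta$ in $\overline{I_0}$.

Now consider small $\ell=\ell_n$. For $0<u\le2\ell$, convexity gives
$$\psi(u)-\psi(u+\ell)\ge c_+(2^{\alpha-1}-3^{\alpha-1})\ell^{\alpha-1},$$
and similarly on the left. So (9) yields $E\mu_T^0(I_{\pm1})-E\mu_T^0(I_{\pm j})\ge cT\ell^\alpha$ for $2\le j\le5$. These Poisson counts have variance at most $CT\ell^\alpha$, and the $\mu_T^1$-mass of the cells has mean at most $CT\ell^{\alpha+\kappa}$. Chebyshev's and Markov's inequalities give
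$$P(\mathcal G_n^c)\le\frac C{T\ell_n^\alpha}+C\ell_n^\kappa.$$

Let $n^*$ be the first level with $\ell_{n^*}<K\varepsilon/8$. For large $T$ we have $n^*\le n_T$. For any large fixed $n_0$, summing the geometric series over $n_0\le n<n^*$ gives
$$\limsup_TP(\Delta\notin J_{n^*})\le CK^{-\alpha}+C\ell_{n_0}^\kappa.$$
Let $n_0\to\infty$. If $\Delta\in J_{n^*}$, the midpoint of $J_{n^*}$ is within $3\ell_{n^*}$ of $\Delta$. All later steps, correct or not, move the midpoint by at most $\sum_{n\ge n^*}\frac52\ell_n=5\ell_{n^*}$. Thus $|\hat\Delta_0-\Delta|\le K\varepsilon$. ∎

## 6. Proof of Theorem 2(b)

### The limit experiment

Since $\alpha<1$, the process $V$ satisfies $\sum_{|v|>1}|v|^{-1}<\infty$ almost surely. So the product
$$Z_\gamma(t)=\prod_{v\in V}\frac{\chi_\gamma(v-t)}{\chi_\gamma(v)}$$
converges for $t\notin V$, and its logarithm is affine in $\gamma$. The function $\psi(\cdot-t)-\psi$ is integrable and has integral zero. By (T4), $Z(t)=Z_{\gamma^*}(t)$ is the likelihood ratio of $V+t$ with respect to $V$.

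**Lemma 3.** *There is a closed rectangle $\mathcal N$ with $\gamma^*$ in its interior such that*
$$\int(1+t^2)\sup_{\gamma\in\mathcal N}Z_\gamma(t)\,dt<\infty\quad\text{a.s.}$$
*Moreover, $E\int t^2\pi(t)\,dt<\infty$.*

*Proof.* For $0<\gamma_1<1$, put
$$\Psi_\pm(\gamma)=\int\Big[\Big(\frac{\chi_\gamma(x\mp1)}{\chi_\gamma(x)}\Big)^\alpha-1\Big]\psi(x)\,dx.$$
These functions are continuous by dominated convergence. Since $y^\alpha-1<\alpha(y-1)$ for $y\ne1$,
$$\Psi_\pm(\gamma^*)<\alpha\int\{\psi(x\mp1)-\psi(x)\}\,dx=0.$$
Choose $\mathcal N$ so that $0<\gamma_1<1$ and $\Psi_\pm<0$ on it, and fix $\gamma\in\mathcal N$.

For large $|n|$ and $t\in[n,n+1]$, split $Z_\gamma(t)$ into the factor $Z^{\rm in}(t)$ from the points in $[n-1,n+2]$ and the independent remaining factor $Z^{\rm out}(t)$. The Poisson product formula gives
$$EZ^{\rm in}(t)\le\exp(C|n|^{\alpha-\gamma_1})=\exp(o(|n|^\alpha)).$$
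For $Z^{\rm out}$, bound each factor by its supremum over $t\in[n,n+1]$, apply the product formula, and substitute $v=|n|x$. As $n\to\pm\infty$, this gives
$$E\sup_tZ^{\rm out}(t)^\alpha\le\exp\{|n|^\alpha(\Psi_\pm(\gamma)+o(1))\}.$$
Dominated convergence applies because $|v-t|\asymp|v-n|$ outside $[n-1,n+2]$. The integrand is bounded by $C(1+|x\mp1|^{-\alpha(1-\gamma_1)})\psi(x)$ for $|x|\le3$, and by $C\psi(x)/|x|$ otherwise.

Independence and Jensen's inequality now give
$$E\Big(\int_n^{n+1}Z_\gamma\Big)^\alpha\le Ce^{-c|n|^\alpha}. \tag{10}$$
Also $Z_\gamma$ is almost surely locally integrable, because the points of $V$ are distinct. Hence $\int(1+t^2)Z_\gamma<\infty$ almost surely, by Borel–Cantelli. Since $\log Z_\gamma$ is affine in $\gamma$, the supremum over $\mathcal N$ is at most the sum over its four corners. This proves the first claim.

For the second, $\psi^{1+\alpha}$ is locally integrable. The product formula and scaling therefore give $\sup_{0\le t\le1}EZ(t)^{-\alpha}<\infty$. By Jensen's inequality, $E(\int_0^1Z)^{-\alpha}<\infty$. Cauchy–Schwarz and (10) yield
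$$E\pi([n,n+1])\le E\big[\pi([n,n+1])^{\alpha/2}\big]\le Ce^{-c|n|^\alpha}.\qquad∎$$

The next identity is Pitman's invariance argument for location families [P]. Write $\pi_V$ for $\pi$. The product defining $Z$ gives $\pi_{V+t}=\pi_V(\cdot-t)$ and $\pi_V(t)=\pi_V(0)Z(t)$. For any measurable $F\ge0$, changing measure with $Z(t)$ shows that
$$E[F(\pi_V(\cdot+t))\,\pi_V(t)]=E[F(\pi_V)\,\pi_V(-t)].$$
Integrating over $t$ gives $E\int F(\pi(\cdot+t))\,\pi(t)\,dt=EF(\pi)$. Take $F(\pi)=1\{\pi((-\infty,0])\le x\}$, and then take $F$ to be the squared mean. We obtain
$$\pi((-\infty,0])\sim\mathrm{Unif}[0,1],\qquad E\operatorname{Var}(\pi)=E\xi^2. \tag{11}$$

### Convergence of the quasi-posterior

By (9), for every $x>0$,
$$T^{\alpha-1}\mu_T((\Delta,\Delta+x/T])\to c_+x^\alpha/\alpha$$
in probability, and similarly on the left. By part (a), $T(\hat\Delta_0-\Delta)\to0$ in probability. Monotonicity of the counts lets us replace $\Delta$ by $\hat\Delta_0$. Thus $\hat\gamma\to\gamma^*$ in probability.

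Let $V_T=\{(u-\Delta)/\varepsilon:u\in\mu_T\}$. Put $R=T^\eta$, with $\eta>0$ so small that $TR\varepsilon\to0$ and $\varepsilon^\kappa R^{\alpha+\kappa}\to0$. By (9) and (T4), we can couple $V_T$ and $V$ so that
$$P(V_T\ne V\text{ on }[-R,R])\le C\varepsilon^\kappa R^{\alpha+\kappa}\to0. \tag{12}$$
In this coupling, $V$ is built from the leading pairs with $|u-\Delta|\le R\varepsilon$ and from independent auxiliary randomness.

Let $\mathcal W_T=\{t:|\Delta+\varepsilon t-\hat\Delta_0|\le w\}$ and $K_T=(\log T)^{2/\alpha}$. The centre of $\mathcal W_T$ is $O_p(1)$, and $V([-x,x])/x^\alpha$ tends to a positive constant. So, with probability tending to one, $\mathcal W_T$ contains any fixed bounded interval and lies in $[-K_T,K_T]$.

With probability tending to one, the product in Step 3 includes all points of $V_T$ with $|v|\le R$ and none with $|v|>1/\varepsilon$. For $|v|>R$, $|t|\le K_T$, $\gamma\in\mathcal N$ and large $T$,
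$$\Big|\log\frac{\chi_\gamma(v-t)}{\chi_\gamma(v)}\Big|\le\frac{2K_T}{|v|}.$$
The sum of these bounds over the points of $V_T$ with $R<|v|\le1/\varepsilon$ has mean at most $CK_TR^{\alpha-1}\to0$. The same is true for the points of $V$ with $|v|>R$. By (12) and homogeneity of $\chi_\gamma$,
$$\varepsilon\hat\pi(\Delta+\varepsilon t)\propto 1_{\mathcal W_T}(t)\,Z_{\hat\gamma}(t)\,e^{o_p(1)},$$
where the $o_p(1)$ is uniform in $t$.

Fix a small $\delta$ and a large $K$. With probability tending to one,
$$\int(1+|t|)\,|1_{\mathcal W_T}Z_{\hat\gamma}-Z|\,dt\le\int(1+|t|)\Big(\sup_{|\gamma-\gamma^*|\le\delta}|Z_\gamma-Z|+1_{|t|>K}Z\Big)dt.$$
The right side depends only on $V$. By Lemma 3, it tends to zero almost surely as $\delta\to0$ and $K\to\infty$. After normalizing,
$$\int(1+|t|)\,|\varepsilon\hat\pi(\Delta+\varepsilon t)-\pi(t)|\,dt\to0\quad\text{in probability}. \tag{13}$$
Together with (11), this proves (b). ∎

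## 7. Proof of Theorem 2(c)

Equality for $\hat\Delta$ follows from the uniform convergence in (b). For the lower bound, write $\Delta=\Delta_0+\varepsilon t$ with $|t|\le K$. We show that the data can be approximately simulated from $V+t$ without knowing $t$.

The laws of the noises and of the clusters having only one type do not depend on $t$. The rest of the data is determined by the triples $(z,u,\zeta)$ whose cluster meets $[-L,T+L]$. The set $\mathcal A$ of such triples does not depend on $t$. For given $(u,\zeta)$, its section in $z$ has measure at most $(m_1+m_2)(T+2L)$.

Fix a constant $R>2K$ and split $\mathcal A$ into three parts. They carry independent Poisson processes.

**Part 1: $|u-\Delta_0|>R\varepsilon$.** By Lemma 2(a), the following integral telescopes on each half-line:
$$\int_{|u|>R\varepsilon}|h(u-\varepsilon t,\zeta)-h(u,\zeta)|\,du\le K\varepsilon\sum_\pm h(\pm(R-K)\varepsilon,\zeta).$$
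By Lemma 2(b) and (c), the intensities at $t$ and at $0$ thus differ in $L^1$, for large $T$, by at most
$$CTK\varepsilon(R\varepsilon)^{\alpha-1}\int(m_1+m_2)\nu\,d\zeta\le CKR^{\alpha-1}.$$

**Part 2: $|u-\Delta_0|\le R\varepsilon$ and $z\notin W$.** Consider a point of the cluster at offset $o$ from $z$. The set of $z\notin W$ for which this point is observed has measure at most $\min(T,|o|)+2L$. Sum this bound over the points of the cluster. Its $\nu$-integral is $o(T)$ by dominated convergence, uniformly for bounded $u$. Since $\int_{|u|\le2R\varepsilon}p=O(1/T)$, Lemma 2(b) shows that this part is empty with probability tending to one.

**Part 3: $|u-\Delta_0|\le R\varepsilon$ and $z\in W$.** Every such triple belongs to $\mathcal A$. In the coordinates $(z/T,v,\zeta)$, with $v=(u-\Delta_0)/\varepsilon$, the intensity is $T\varepsilon h(\varepsilon(v-t),\zeta)$. By Lemma 2(c), it converges in $L^1$ to $\psi(v-t)\nu(\zeta)$, uniformly in $|t|\le K$. The limit describes $(V+t)\cap[-R,R]$ with independent marks whose law does not depend on $t$.

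By (T4), the simulation error in total variation is at most $CKR^{\alpha-1}+o(1)$, uniformly in $|t|\le K$. The loss is bounded by $A$. Let $T\to\infty$ and then $R\to\infty$. It follows that the $\liminf$ in (c) is at least the Bayes risk for estimating $t$ from $V+t$, with the uniform prior on $[-K,K]$.

For a probability measure $\varpi$, let $\rho_A(\varpi)=\inf_d\int A\wedge(d-s)^2\,\varpi(ds)$. This functional is translation invariant and Lipschitz in total variation. The posterior given $V+t$ is a translate of $\pi$ conditioned on $[-K-t,K-t]$. So the Bayes risk is
$$\frac1{2K}\int_{-K}^KE\rho_A\big(\pi(\,\cdot\mid[-K-t,K-t])\big)\,dt,$$
which tends to $E\rho_A(\pi)$ as $K\to\infty$.

Finally, $\rho_A(\pi)\uparrow\operatorname{Var}(\pi)$ as $A\to\infty$. Indeed, $\rho_A(\pi)\le\operatorname{Var}(\pi)<\infty$ forces near-minimizers $d$ to stay bounded, and Fatou's lemma applies along a convergent subsequence. Monotone convergence and (11) give the bound $E\xi^2$. ∎

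## 8. Proof of Theorem 3

Let $\mathcal L(u)=1+|\log|u||$.

**Lemma 4.** *In the gamma model, for $k=0,1$, $\theta\in\overline\Theta$ and $0<|u|\le r+1$,*
$$|\partial_\theta^k\log g(u;\theta)|\le C\mathcal L(u),\qquad|\partial_u\partial_\theta^k\log g(u;\theta)|\le C\mathcal L(u)/|u|.$$

*Proof.* By symmetry, take $u>0$. Let $\langle\cdot\rangle$ denote expectation in $s$ under the density $f_1(s)f_2(s+u)/p(u)$. Put
$$X=\partial_\tau\log\{f_1(s)f_2(s+u)\},\qquad Y=\frac{\alpha_2-1}{s+u}-l_2.$$
Then $|X|\le C(1+s+|\log s|)$ and $|Y|+|\partial_\tau Y|\le C/u$.

We have $(s+u)^{\alpha_2-1}\le Cu^{-1}(1+s)^C$, and integrating over $1\le s\le2$ shows that $p(u)\ge c$. Hence $p(u)\le C/u$, and $\langle e^{\eta|X|}\rangle\le C/u$ for a small fixed $\eta>0$. By Jensen's inequality, $\langle|X|\rangle\le C\mathcal L(u)$.

Differentiating under the integral gives
$$\partial_\tau\log p=\langle X\rangle,\qquad\partial_u\log p=\langle Y\rangle,\qquad\partial_u\partial_\tau\log p=\langle\partial_\tau Y\rangle+\langle XY\rangle-\langle X\rangle\langle Y\rangle.$$
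These are $O(\mathcal L(u))$, $O(1/u)$ and $O(\mathcal L(u)/u)$, respectively. Now $\log g=\log(1+e^y)$ with $y=\log a+\log p$. The first two derivatives of $y\mapsto\log(1+e^y)$ are bounded, so the chain rule finishes the proof. ∎

By Theorem 2(a), it suffices to work on the event $|\hat\Delta_0-\Delta|\le K\varepsilon$ for fixed $K$. For $k=0,1$, we compare the contributions of a difference $u\in\mu_T$ to $\partial_\theta^kH_T^{\hat\Delta_0}$ and $\partial_\theta^kH_T^\Delta$.

* **Differences with $|u-\Delta|\le2K\varepsilon$.** There are $O_p(1)$ of them. Put $\ell=\ell_{n_T}$, so that $\hat\Delta_0\in\ell\mathbb Z$. In a bounded interval, the $\ell^2$-neighbourhood of $\ell\mathbb Z\cup\{\Delta\}$ has measure $O(\ell)$. Since $\int_F|u-\Delta|^{\alpha-1}du\le C|F|^\alpha$ for every measurable set $F$, its expected $\mu_T$-mass is $O(T\ell^\alpha)\to0$. So, with probability tending to one, each such difference is at least $\ell^2$ away from both $\Delta$ and $\hat\Delta_0$. By Lemma 4, each contributes $O(\log^2T)$.

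* **Differences within $K\varepsilon$ of $\Delta\pm r$.** Their expected number is $O(T\varepsilon)\to0$.

* **The remaining differences.** Each enters both sums or neither. By Lemma 4 and the mean value theorem, its contribution changes by at most $CK\varepsilon\mathcal L(u-\Delta)/|u-\Delta|$. The sum of these bounds has mean at most
$$CTK\varepsilon\int_{2K\varepsilon}^r\mathcal L(u)\,u^{\alpha-2}du=O(\log T).$$

The shift also changes $T\hat\lambda_2$, but only by $O_p(1)$. Therefore
$$\sup_\theta\big|\partial_\theta^k(H_T^{\hat\Delta_0}-H_T^\Delta)(\theta)\big|=O_p(\log^2T),\qquad k=0,1.$$
The case $k=0$ and the proof of Theorem 1(a) show that $\check\theta$ is consistent. The case $k=1$ then gives $\partial_\theta H_T^\Delta(\check\theta)=O_p(\log^2T)$. Also $\partial_\theta H_T^\Delta(\hat\theta)=0$ with probability tending to one. By (3), $\check\theta-\hat\theta=O_p(T^{-1}\log^2T)$.

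It remains to prove independence. Take $R=T^\eta$ as in (12), and let $\mathcal E_T$ be the set of shapes whose leading pair has $|u-\Delta|\le R\varepsilon$. Then $P(\mathcal E_T)\to0$. By (5), (6) and (7), the normalized error of $\check\theta$ is within $o_p(1)$ of a function of the noises and of the clusters with shapes outside $\mathcal E_T$. By (12) and (13), $T^{1/\alpha}(\hat\Delta-\Delta)$ is within $o_p(1)$ of $\xi$, which is a function of the clusters with shapes in $\mathcal E_T$ and of auxiliary randomness. These two functions are independent. ∎
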